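\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pp}[1]{\par\medskip\textbf{(#1)}\qquad}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\innt}{int}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\kar}{char}
\newcommand{\HA}{H\!A}
\newcommand{\bHom}{\overline{\mathrm{Hom}}}

\begin{document}
\title{Andr\'e-Quillen cohomology of toric algebras\\ by change of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Altmann and Sletsj\o{}e on the
Andr\'e-Quillen cohomology of affine toric varieties. Each term of their
spectral sequence is identified with the cohomology of a module living on an
open toric chart. The vanishing theorem for smooth faces is then immediate.
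\end{abstract}

\section{Introduction}

\pp{1.1}
Let $A=k[\sigma^\vee\cap M]$ be the coordinate ring of an affine toric variety
over a field $k$. Its Andr\'e-Quillen cohomology modules $T^n_A$, which for
$n\le2$ control the deformations of $\Spec A$, are graded by the lattice $M$.
Altmann and Sletsj\o{}e \cite{AS}, extending \cite{Al}, described the
homogeneous pieces in terms of the cone $\sigma$. To each face
$\tau\le\sigma$ and each $R\in M$ they attach a set $K^R_\tau$ of lattice
points, together with its inhomogeneous Harrison cohomology
$\HA^q(K^R_\tau;k)$. Their main theorem provides a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\dim\tau=p}\HA^q(K^R_\tau;k)\ \Longrightarrow\ T_A^{p+q-1}(-R)
\]
in which a smooth face contributes $(\spann_kK^R_\tau)^*$ for $q=1$ and
nothing for $q\ge2$. This yields $T^0_A$, $T^1_A$, $T^2_A$ for every cone, and
all $T^n_A$ for isolated singularities.

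\pp{1.2}
The proof in \cite{AS} starts from Sletsj\o{}e's reduction to monoid
cohomology \cite{Sl}. The vanishing for smooth faces is shown by induction on
$\dim\tau$. In the induction step, the spectral sequence is evaluated in an
infinite series of auxiliary degrees, multiplication by a monomial is traced
through it, and the result is compared with a localization of $T^n_A$. The
case $q=1$ needs a separate extension argument for functions on $K^R_\tau$.
The only other proof we know of, in Filip's generalization to Hochschild
cohomology \cite[\S4]{Fi}, takes the same route through the induction and the
extension argument.

Our proof rests on one observation. There is a monomial quotient $I_\tau$ of
$k[M]$ such that $\HA^q(K^R_\tau;k)$ is the degree $-R$ part of the ordinary
Harrison cohomology of $A$ with coefficients in $I_\tau$, and $I_\tau$ is a
module over the localization $A_\tau=k[\tau^\vee\cap M]$ of $A$. If $\tau$ is
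smooth, we are therefore looking at the cohomology of a smooth algebra. It
consists of the derivations, and these can be read off from coordinates. The
induction, the auxiliary degrees, and the extension argument all disappear,
and the vanishing no longer depends on the spectral sequence. The latter
expresses the fact that the modules $I_\tau$ resolve $A$.

No result of \cite{AS} or \cite{Sl} is assumed, but some ingredients are not
new. Writing homogeneous cochains as scalar functions is done in \cite{Sl} and
\cite{Fi} for coefficients in $A$. The contractible complex in (3.1) and the
use of the smooth chart $\Spec A_\tau$ come from \cite{AS}. Our resolution is
a monomial form of Kempf's Grothendieck-Cousin complex \cite{Ke} for the orbit
stratification (see \cite{Lu} for smooth toric varieties); we check its
exactness directly.

\pp{1.3}
The results of \cite{AS} are stated over any field. However, those relating
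$\HA^q$ with $q\ge2$ to $T^n_A$ or to smoothness need $\kar k=0$; in every
positive characteristic they are refuted by an example of Barr, see (5.3). We
prove them in characteristic zero, together with a version valid over all
fields. In particular, the formulas for $T^0_A,T^1_A,T^2_A$, and those for
$n\le\dim\sigma$ in the isolated case, are obtained in every characteristic.

In \S2 we introduce the modules $I_\tau$. The main theorem is proved in \S3,
which constructs the spectral sequence, and in \S4, which treats the smooth
faces. The formulas for $T^n_A$ follow in \S5.

\section{Harrison cohomology with monomial coefficients}

\pp{2.1}
Let $M$ and $N$ be dual lattices, and let $\sigma\subseteq N_{\mathbb R}$ be a
pointed, rational, polyhedral cone of dimension $d$ with primitive ray
generators $a^1,\dots,a^m$. Put $\Lambda:=\sigma^\vee\cap M$,
$\Lambda_+:=\Lambda\setminus\{0\}$, and $A:=k[\Lambda]$. For a face
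$\tau\le\sigma$, the ring $A_\tau:=k[\tau^\vee\cap M]$ is the localization of
$A$ at a monomial \cite[\S1.3]{Fu}. The face is called \emph{smooth} if it is
generated by part of a basis of $N$. Then $A_\tau$ is a polynomial ring with
some of the variables inverted. Faces of dimension $0$ and $1$ are smooth.

The symbol $(u)$ after a graded module denotes its part of degree $u\in M$.
After a space of maps, it denotes the maps which are homogeneous of degree $u$.

\pp{2.2}
The cotangent complex of $A$ over $k$ is represented by a complex
$L_0\leftarrow L_1\leftarrow\cdots$ of finitely generated, $M$-graded, free
$A$-modules. One defines $T^n(A,W):=H^n\Hom_A(L_\bullet,W)$ for an $A$-module
$W$, and $T^n_A:=T^n(A,A)$. We use three textbook facts, none of them specific
to toric rings; see \cite{Qu} and \cite[\S3.5 and 4.5.13]{Lo}.
\begin{itemize}
\item[(A)] $T^0(A,W)=\Der_k(A,W)$.
\item[(B)] If $B$ is a localization of $A$ and $W$ is a $B$-module, then
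$T^n(A,W)=T^n(B,W)$. If $B$ is smooth over $k$, this vanishes for $n\ge1$.
\item[(C)] If $\kar k=0$, then $T^{q-1}(A,W)$ is, naturally in $W$, the $q$-th
cohomology of the normalized Harrison complex $C^\bullet(A,W)$. For graded $W$
the comparison respects degrees:
$T^{q-1}(A,W)(u)=H^q\big(C^\bullet(A,W)(u)\big)$.
\end{itemize}
Here $C^q(A,W)$, for $q\ge1$, is the space of $k$-linear maps
$(A/k)^{\otimes q}\to W$ vanishing on the shuffle products
$(b_1,\dots,b_i)*(b_{i+1},\dots,b_q)$ with $0<i<q$. Such a product is the
signed sum of all rearrangements that keep the order within both blocks. The
differential is Hochschild's,
\[
(\delta f)(b_0,\dots,b_q)=b_0f(b_1,\dots,b_q)
+\sum_{v=1}^{q}(-1)^vf(\dots,b_{v-1}b_v,\dots)
+(-1)^{q+1}b_qf(b_0,\dots,b_{q-1}).
\]

\pp{2.3}
We recall the complexes of \cite{AS}. For $R\in M$ and $\tau\le\sigma$ let
\[
K^R_\tau:=\Lambda_+\cap(R-\innt\tau^\vee)
=\{\lambda\in\Lambda_+\mid\langle a^i,\lambda\rangle<\langle a^i,R\rangle
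\text{ for all }a^i\in\tau\}.
\]
Consider the tuples in $\Lambda_+^q$ whose sum lies in $R-\innt\tau^\vee$. All
non-zero partial sums of such a tuple belong to $K^R_\tau$. The $k$-valued
functions on these tuples that vanish on shuffle products form the space
$C^q(K^R_\tau;k)$, and $\HA^q(K^R_\tau;k)$ is the cohomology with respect to
\[
(\delta\varphi)(\lambda_0,\dots,\lambda_q)=\varphi(\lambda_1,\dots,\lambda_q)
+\sum_{v=1}^{q}(-1)^v\varphi(\dots,\lambda_{v-1}+\lambda_v,\dots)
+(-1)^{q+1}\varphi(\lambda_0,\dots,\lambda_{q-1}).
\]
In particular, $\HA^1(K^R_\tau;k)$ is the space $\bHom(K^R_\tau,k)$ of
\emph{quasilinear} functions, i.e.\ those with
$\varphi(\lambda+\mu)=\varphi(\lambda)+\varphi(\mu)$ whenever
$\lambda,\mu,\lambda+\mu\in K^R_\tau$.

(If $\sigma$ is not of full dimension, elements of $\Lambda_+$ may add up to
zero, and the formula for $\delta$ in \cite{AS} needs a convention. We keep
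the tuples with sum zero and read terms with a zero entry as $0$. The
resulting condition $\varphi(\lambda)+\varphi(-\lambda)=0$ on $1$-cocycles
follows from quasilinearity, since $\lambda=2\lambda+(-\lambda)$.)

\pp{2.4}
\textbf{Definition:}
\emph{For a face $\tau\le\sigma$ let}
\[
I_\tau:=k[M]\,\big/\,
\spann_k\{x^u\mid\langle a^i,u\rangle\ge0\text{ for some }a^i\in\tau\}.
\]
The denominator is stable under multiplication by $x^s$ for
$s\in\tau^\vee\cap M$. Hence \emph{$I_\tau$ is a graded $A_\tau$-module}. The
class of $x^u$, again written $x^u$, is non-zero exactly if
$u\in-\innt\tau^\vee$. We have $I_0=k[M]$, and there are projections
$I_\tau\to I_{\tau'}$ for $\tau\le\tau'$.

\textbf{Lemma:}
{\em The formula
$f(x^{\lambda_1},\dots,x^{\lambda_q})
=\varphi(\lambda_1,\dots,\lambda_q)\,x^{\lambda_1+\dots+\lambda_q-R}$
defines an isomorphism of complexes
\[
C^\bullet(A,I_\tau)(-R)\;\cong\;C^\bullet(K^R_\tau;k).
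\]
It turns the projection $I_\tau\to I_{\tau'}$ into restriction to
$K^R_{\tau'}$, and multiplication by $x^s$, $s\in\Lambda$, into restriction to
$K^{R-s}_\tau$. If $\kar k=0$ or $q=1$, then
\[
\HA^q(K^R_\tau;k)=T^{q-1}(A,I_\tau)(-R).
\]}

\textbf{Proof:}
The $x^\lambda$ with $\lambda\in\Lambda_+$ form a basis of $A/k$. A cochain of
degree $-R$ sends $(x^{\lambda_1},\dots,x^{\lambda_q})$ to a multiple of
$x^{\lambda_1+\dots+\lambda_q-R}$, and this monomial is non-zero in $I_\tau$
precisely for the tuples of (2.3). So $f$ and $\varphi$ determine each other,
and the shuffle conditions agree. Each term of
$(\delta f)(x^{\lambda_0},\dots,x^{\lambda_q})$ is the corresponding term of
$\delta\varphi$ times $x^{\lambda_0+\dots+\lambda_q-R}$. Both projection and
multiplication by $x^s$ keep the coefficient of every monomial they do not
kill, so they act on $\varphi$ by restriction. The last claim follows from (C)
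if $\kar k=0$. For $q=1$ it follows from (A), because the Harrison
$1$-cocycles are the derivations.
\eop

\section{The spectral sequence}

\pp{3.1}
Orient the faces of $\sigma$ and put $I^p:=\bigoplus_{\dim\tau=p}I_\tau$. The
projections, multiplied by the incidence signs, make $I^\bullet$ a complex of
graded $A$-modules. In the same way, the restriction maps give a double
complex $C^\bullet(K^R_\bullet;k)$ and a complex $\bHom(K^R_\bullet,k)$.

\textbf{Lemma:}
\emph{The sequence $0\to A\to I^0\to I^1\to\dots\to I^d\to0$ is exact.}

\textbf{Proof:}
In degree $u\in M$, the complex $I^\bullet$ has one basis vector for each face
$\tau$ such that $u<0$ on $\tau\setminus\{0\}$. If $u\in\Lambda$, only
$\tau=0$ occurs, and $A(u)=I^0(u)$.

Let $u\notin\Lambda$. Write $\sigma$ as the cone over a polytope $Q$, and let
$X\neq\emptyset$ be the union of the faces of $Q$ on which $u$ is negative.
Up to a shift, $I^\bullet(u)$ is the augmented cellular cochain complex of
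$X$. So it suffices to show that $X$ is contractible.

Choose $c<0$ such that $X$ lies in the convex set $Q':=Q\cap[u\le c]$. A face
$F\not\subseteq X$ of $Q$ has a vertex with $u\ge0$, hence a relative interior
point $z$ with $u(z)>c$. Moving a point of $F\cap Q'$ radially away from $z$
decreases $u$. This gives a strong deformation retraction of $F\cap Q'$ onto
$\partial F\cap Q'$. Doing so for all faces $F\not\subseteq X$, in order of
decreasing dimension, we deform $Q'$ onto $X$.
\eop

\pp{3.2}
\textbf{Theorem:}
{\em Let $R\in M$.
\begin{itemize}
\item[(i)] Over any field there is a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\dim\tau=p}T^{q-1}(A,I_\tau)(-R)
\ \Longrightarrow\ T^{p+q-1}_A(-R)\qquad(0\le p\le d,\ q\ge1)
\]
whose row $(E_1^{\bullet,1},d_1)$ is the complex $\bHom(K^R_\bullet,k)$.
\item[(ii)] If $\kar k=0$, then
$E_1^{p,q}=\bigoplus_{\dim\tau=p}\HA^q(K^R_\tau;k)$, and
\[
T^n_A(-R)=H^{n+1}\big(\tot C^\bullet(K^R_\bullet;k)\big)\qquad(n\ge0).
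\]
For $s\in\Lambda$, the map $x^s:T^n_A(-R)\to T^n_A(-R+s)$ is induced by
restriction to the subsets $K^{R-s}_\tau\subseteq K^R_\tau$.
\end{itemize}}

\textbf{Proof:}
For graded modules $W$, let $D^q(W)$ denote $\Hom_A(L_{q-1},W)(-R)$ in case
(i), and $C^q(A,W)(-R)$ in case (ii). Either functor is a product of graded
pieces of $W$, hence exact. By (3.1), the map
$D^\bullet(A)\to\tot D^\bullet(I^\bullet)$ is therefore a quasi-isomorphism.
It commutes with multiplication by $x^s$, since $A\to I^\bullet$ is
$A$-linear. Filtering by $p$ gives the spectral sequence, and Lemma (2.4)
translates its terms and all the maps as stated.
\eop

If $T^n_A(-R)$ is replaced by the Harrison cohomology
$H^{n+1}\big(C^\bullet(A,A)(-R)\big)$, this argument proves (ii), including
its spectral sequence, in every characteristic.

\section{The contribution of smooth faces}

\pp{4.1}
We begin with the row $q=1$. Spans are taken in $M_k:=M\otimes_{\mathbb Z}k$,
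and $K^R_i$ is the set belonging to the ray through $a^i$.

\textbf{Proposition:}
{\em For a smooth face $\tau$, restriction is an isomorphism
$(\spann_kK^R_\tau)^*\to\bHom(K^R_\tau,k)$. Furthermore,
\[
\spann_kK^R_\tau=\bigcap_{a^i\in\tau}\spann_kK^R_i,\qquad
\spann_kK^R_i=\begin{cases}
M_k&\text{if }\langle a^i,R\rangle\ge2,\\
(a^i)^\perp&\text{if }\langle a^i,R\rangle=1,\\
0&\text{if }\langle a^i,R\rangle\le0.
\end{cases}
\]}

\textbf{Proof:}
Let $\tau=\langle a^1,\dots,a^p\rangle$. Extend these vectors to a basis of
$N$, with dual basis $(e_j)$ of $M$. Then $A_\tau$ is the polynomial ring in
the $x^{e_j}$ with the variables of index $j>p$ inverted. Put
\[
J:=\{j\mid x^{e_j-R}\ne0\text{ in }I_\tau\},\qquad
V:=\spann_k\{e_j\mid j\in J\}.
\]
If $\lambda=\sum n_je_j\in K^R_\tau$ and $n_j\neq0$, then
$x^{\lambda-e_j}\in A_\tau$ and
$x^{\lambda-e_j}\cdot x^{e_j-R}=x^{\lambda-R}\ne0$, so $j\in J$. Thus
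$\spann_kK^R_\tau\subseteq V$.

By (2.4), (A), and (B), we have
$\bHom(K^R_\tau,k)=\Der_k(A_\tau,I_\tau)(-R)$. Such a derivation amounts to a
free choice of values $x^{e_j}\mapsto c_jx^{e_j-R}$ for $j\in J$, the other
variables being sent to zero. By the Leibniz rule it maps $x^\lambda$ to
$\big(\sum_{j\in J}n_jc_j\big)x^{\lambda-R}$. This says that the restriction
$V^*\to\bHom(K^R_\tau,k)$ is bijective. Its injectivity forces
$V=\spann_kK^R_\tau$.

Finally, the definition of $J$ gives $V=\bigcap_{i\le p}V_i$, where $V_i$ is
spanned by the $e_j$ with $\langle a^i,e_j\rangle<\langle a^i,R\rangle$. In
the three cases listed, $V_i$ equals $M_k$, $(a^i)^\perp$, and $0$,
respectively. Taking a ray for $\tau$ shows $V_i=\spann_kK^R_i$.
\eop

\pp{4.2}
\textbf{Theorem:}
{\em For a smooth face $\tau$ we have $T^{q-1}(A,I_\tau)=0$ for all $q\ge2$.
In particular, if $\kar k=0$, then $\HA^q(K^R_\tau;k)=0$ for all $q\ge2$ and
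$R\in M$.}

\textbf{Proof:}
$I_\tau$ is a module over the smooth localization $A_\tau$ of $A$. Apply (B)
and (2.4).
\eop

\section{Applications}

\pp{5.1}
The spaces $(\spann_kK^R_\tau)^*$ form a subcomplex
$(\spann_kK^R_\bullet)^*$ of $\bHom(K^R_\bullet,k)$.

\textbf{Proposition:}
{\em Let $k$ be any field, and assume that all faces of dimension at most $c$
are smooth. Then
\[
T^n_A(-R)=H^n\big(\bHom(K^R_\bullet,k)\big)\qquad\text{for }n\le c+1,
\]
and for $n\le c$ this equals $H^n\big((\spann_kK^R_\bullet)^*\big)$.}

\textbf{Proof:}
By (4.2), $E_1^{p,q}=0$ for $p\le c$ and $q\ge2$. Hence for $n\le c+1$, only
the position $(n,1)$ contributes to $T^n_A(-R)$. For $r\ge2$, the differential
$d_r$ into this position starts at $E_r^{n-r,r}=0$, and the one out of it ends
in a row $q\le0$. So $T^n_A(-R)=E_2^{n,1}$. By (4.1), the inclusion of the
subcomplex is bijective in the positions $p\le c$. Being injective in position
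$c+1$, it induces isomorphisms on $H^n$ for $n\le c$.
\eop

One may always take $c=1$. This gives the formulas of \cite[(5.3)]{AS} for
$T^0_A$, $T^1_A$, and $T^2_A$ of an arbitrary cone.

\pp{5.2}
For an isolated singularity all proper faces are smooth, so (5.1) with $c=d-1$
covers $n\le d$. The next statement completes the proof of \cite[(5.2)]{AS}.

\textbf{Proposition:}
{\em If all proper faces of $\sigma$ are smooth and $n>d$, then
$T^n_A(-R)=T^{n-d}(A,I_\sigma)(-R)$. For $\kar k=0$, this is
$\HA^{n-d+1}(K^R_\sigma;k)$.}

\textbf{Proof:}
In the rows $q\ge2$, only the column $p=d$ can be non-zero. No differential
enters or leaves these positions, and $E_1^{d,n-d+1}$ is the only term
contributing to $T^n_A(-R)$.
\eop

\pp{5.3}
\textbf{Remark:}
The hypothesis $\kar k=0$ cannot be dropped where we have imposed it. This is
due to Barr's example \cite{Ba} (see also the introduction of \cite{AKM}),
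which in the present notation reads as follows.

Let $\kar k=\ell>0$ and $A=k[x]$. Let $K$ be either $K^R_0=\{1,2,\dots\}$, or
$K^R_\sigma=\{1,\dots,R-1\}$ with $R>2\ell$. The function
$\varphi(\lambda_1,\dots,\lambda_{2\ell}):=\lambda_1\cdots\lambda_{2\ell}$ is
additive in each variable, so $\delta\varphi=0$. The signed number of
$(i,2\ell-i)$-shuffles is $0$ for odd $i$ and $\binom{\ell}{i/2}$ for even
$i$, hence zero in $k$ for $0<i<2\ell$. Being symmetric, $\varphi$ thus
vanishes on shuffle products. On the other hand, every
$\psi\in C^{2\ell-1}(K;k)$ satisfies
\[
(\delta\psi)(1,\dots,1)
=2\,\psi\big((1)*(1,\dots,1)\big)-\psi\big((2)*(1,\dots,1)\big)=0,
\]
where the second blocks have length $2\ell-2$. Since $\varphi(1,\dots,1)=1$,
we obtain $\HA^{2\ell}(K;k)\ne0$, although $A$ is smooth. So the statements
about $\HA^q$ in (4.2) and (5.2) fail. For $R=0$ the total complex is
$C^\bullet(K^R_0;k)$, so (3.2)(ii) fails too.

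\end{document}
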